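# Exact Celestial Blocks and the Regge Intercept in Transverse Spin for Energy Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** At weak coupling, the light-ray OPE data of the three-point energy correlator is known to be analytic in transverse spin at leading power in the collinear limit. We extend this to the full angular dependence. We first give the celestial blocks in closed form for any number of detectors in four dimensions. We then prove that, at leading order in the coupling, the OPE data is analytic in transverse spin at every twist and every order in the collinear expansion, above two explicit thresholds that are both attained. In particular, the Regge intercept is bounded by the growth of the squared matrix element under a BCFW shift. In $\mathcal N=4$ sYM we compute the leading logarithmic trajectory to all collinear orders. Finally, we prove that the block expansion converges for small triangles in which the squeezed pair subtends the smallest angle. In $\mathcal N=4$ sYM its leading-power part diverges whenever another angle is smaller.

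## 1 Introduction

Correlation functions of energy flow operators are measured at colliders, and their small-angle behavior is governed by the light-ray operator product expansion (OPE) [3, 4]. The three-point correlator [5] is the first with a shape dependence, and it probes light-ray operators of arbitrary transverse spin.

Chen, Moult, Sandor and Zhu [1], and Chang and Simmons-Duffin [2], showed that its celestial blocks reduce to two-dimensional conformal blocks in the collinear limit. They applied the Lorentzian inversion formula [6] to the explicit leading-power functions of [5] and found OPE data analytic in transverse spin. Ref. [2] also wrote the full block as an infinite-order differential operator acting on a conformal block, and obtained full-angle data at strong coupling. Since then the correlator has been computed at generic angles [7, 8], studied in Mellin space [9], and computed at next-to-leading order in the collinear limit [10]. Multi-detector event shapes have also been derived from local correlators [11].

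To our knowledge, several questions raised in [1, 2] have remained open. No closed form was known for the block at generic angles. The existence of a discrete block expansion was an assumption. The spin at which inversion fails had no interpretation, and the poor convergence seen in [1] far from the OPE limit was unexplained. In this paper we obtain the following.

1. **Blocks.** Eq. (3.2) gives the $N$-point celestial blocks to all orders in the angles.
2. **Analyticity.** Suppose the squared matrix element grows at most like the power $j_0$ of the BCFW parameter. Then all OPE data is analytic in the transverse spin $j$ for $j>j_0$ and $\delta+j>\delta'-3$. Here $\delta$ and $\delta'$ are the celestial dimensions in the $(12)$ and $(123)$ channels. Neither inequality can be relaxed in general.
3. **Convergence.** At each $\delta'$, the expansion ordered by $\delta$ converges when $\theta_{12}$ is strictly the smallest angle. This domain is optimal up to its boundary. The sum over $\delta'$ converges for small triangles.

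The source is scalar or averaged over orientation. The first result is kinematic. The other two concern the leading order in the coupling, away from contact terms.

In Sec. 2 we specify the matrix elements and their collinear expansion. We derive the blocks in Sec. 3, prove analyticity in Sec. 4, and study convergence in Sec. 5. We conclude in Sec. 6.

## 2 The Three-Point Correlator at Generic Angles

### 2.1 Matrix Elements

Let the source have momentum $q$ with $q^2=1$. We write $\langle\mathcal E_1\mathcal E_2\mathcal E_3\rangle\propto f\prod_i(2q\cdot n_i)^{-3}$ and use

$$\zeta_{ij}=\frac{1-\cos\theta_{ij}}2,\qquad x=\zeta_{13},\qquad u=\frac{\zeta_{12}}{\zeta_{13}}=z\bar z,\qquad v=\frac{\zeta_{23}}{\zeta_{13}}=(1-z)(1-\bar z).$$

At generic angles the leading order comes from four-parton final states. With $\omega_i=2p_i\cdot q$,

$$f=\int_{[0,1]^3}\prod_{i=1}^3\omega_i^2\,d\omega_i\;\delta(1-\omega_1-\omega_2-\omega_3+s_{123})\,W,\qquad s_{ij}=\omega_i\omega_j\zeta_{ij},\tag{2.1}$$

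where $W$ is the spin-summed squared tree matrix element. Flavor tagging is allowed. We use only two properties of $W$.

**(A)** It is a finite sum of terms, each a polynomial in the invariants divided by at most four factors $s_{ab}$ or $s_{abc}$. No $s_{ab}$ occurs more than twice, and at most two factors are three-particle invariants.

**(B)** It is $O(\epsilon^{-2})$ when one detected momentum is scaled by $\epsilon$, and $O(\epsilon^{-4})$ when two are. It is $O(x^{-2})$ in the triple-collinear limit.

For $e^+e^-$ annihilation in QCD, (A) holds because each Feynman diagram has two propagators, at most one of which carries three partons. Property (B) is tree-level soft and collinear factorization [12]. Both properties can be read off from the $\mathcal N=4$ matrix element of [7], which in the normalization of [1] is

$$W_{\mathcal N=4}=\frac14\sum_{S_4}\left[\frac1{4s_{12}s_{23}s_{34}s_{41}}+\frac2{s_{12}s_{34}s_{341}s_{412}}+\frac1{s_{12}s_{41}s_{123}s_{341}}\right].\tag{2.2}$$

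### 2.2 The BCFW Degree

The BCFW shift [13] is $p_1\to p_1+y\ell$, $p_2\to p_2-y\ell$, with $\ell^2=\ell\cdot p_1=\ell\cdot p_2=0$. It fixes $s_{12}$, $s_{123}$ and $\omega_3$, and translates the other two independent invariants, $s_{13}-s_{23}$ and $\omega_1-\omega_2$. The direction of the translation varies as the pair is rotated in its rest frame. Hence

$$W=O(y^{j_0})\quad\text{as }y\to\infty\tag{2.3}$$

holds for generic kinematics exactly when $W$ has degree at most $j_0$ in these two variables. The degree of a rational function is that of its numerator minus that of its denominator.

In QCD we can take $j_0=2$, by the usual power counting along the hard line [13, 14]. Work in Feynman gauge, including final-state ghosts. Share the factor $y$ in each hard quark numerator, cut or uncut, equally between its two ends. Every vertex on the path from parton 1 to parton 2 then contributes at most $y$, and every propagator contributes $1/y$. Each diagram is $O(y)$, so $W=O(y^2)$.

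In (2.2) every term has degree at most $-1$. Symmetry under $1\leftrightarrow2$ makes the degree of the sum even, so we can take $j_0=-2$.

### 2.3 The Collinear Expansion

Put $\omega_i=\Lambda\xi_i$ with $\sum\xi_i=1$, and define $\sigma_{ij}=\xi_i\xi_j\zeta_{ij}$ and $Q=\sigma_{12}+\sigma_{13}+\sigma_{23}$. The delta function sets $\Lambda=(1-\sqrt{1-4Q})/2Q$, so that

$$f=\int d^2\xi\,(\xi_1\xi_2\xi_3)^2\frac{\Lambda^8\,W}{\sqrt{1-4Q}}.$$

For $\{i,j,k\}=\{1,2,3\}$ the invariants are $s_{ij}=\Lambda^2\sigma_{ij}$, $s_{123}=\Lambda^2Q$, and

$$s_{i4}=\Lambda\xi_i\Big[1-\Lambda\frac{\sigma_{ij}+\sigma_{ik}}{\xi_i}\Big],\qquad s_{jk4}=\Lambda(1-\xi_i)\Big[1-\frac{\Lambda Q}{1-\xi_i}\Big].\tag{2.4}$$

Take $|x|$ small and $(u,v)$ in a small complex neighborhood of positive values. The brackets in (2.4) are $1+O(x)$ uniformly on the simplex, and $|Q|\ge c|x|\prod_i(1-\xi_i)$.

Over a common denominator, the integrand is an analytic numerator divided by these brackets, by monomials in $\zeta$ and $\xi$, and by $Q^2\prod_i(1-\xi_i)^2$. The single-soft bound says that the numerator cancels the monomial in $\xi$. The double-soft bound says that what remains vanishes to fourth order at each corner. These are identities in $\zeta$, so they persist for complex $\zeta$.

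The integrand is therefore bounded on the simplex. Cauchy's estimate in $x$ gives the convergent expansion

$$f=\sum_{k\ge0}x^{k-2}f_k(u,v),\qquad f_k=\int d^2\xi\,(\xi_1\xi_2\xi_3)^2R_k,\qquad |f_k|\le C^{k+1},\tag{2.5}$$

again with bounded integrands. Each $R_k$ is rational in $\sigma_{ij}$ and $\xi_i$ and is evaluated at $x=1$. Its denominator is a monomial in $\sigma_{ij}$, $Q$, $\xi_i$ and $1-\xi_i$.

The factor $\Lambda$ is invariant under the shift, and the expansion parameters in (2.4) have degree at most zero. Thus every $R_k$ has degree at most $j_0$ in $(\sigma_{13}-\sigma_{23},\ \xi_1-\xi_2)$ at fixed $\sigma_{12}$, $Q$ and $\xi_3$.

## 3 Celestial Blocks at Generic Angles

### 3.1 Blocks for $N$ Detectors

Ref. [2] observed that celestial blocks are related to boundary conformal blocks, which suggests the method of images [15]. The images are the antipodes of the detectors, which were used in [7] to organize the symbol alphabet. We show that they also solve the Casimir equations.

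Take $N\ge3$ scalar detectors with celestial dimensions $2H_i$ and stereographic coordinates $w_i$ in the rest frame of $q$. A block is a function $f\prod_i(1+|w_i|^2)^{-2H_i}$ with $f$ rotation invariant. For each $m$, it is an eigenfunction of the holomorphic and antiholomorphic $sl_2$ Casimirs of the first $m$ detectors. The eigenvalues are $h_m(h_m-1)$ and $\bar h_m(\bar h_m-1)$, and the leading powers in the sequential OPE limit are fixed by $h_m$ and $\bar h_m$.

Replace $\bar w_i$ by the antipode $w_i^\star=-1/\bar w_i$. This is a Möbius map. After removing the Jacobian $\prod\bar w_i^{-2H_i}$, the antiholomorphic generators act on the $w_i^\star$ as on points of weight $H_i$. Rotations commute with the antipodal map, so they act on $w_i$ and $w_i^\star$ by the same Möbius transformation. Rotation invariance is therefore ordinary $sl_2$ invariance of a function of the $2N$ points

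$$w_1,\dots,w_N,w_N^\star,\dots,w_1^\star .\tag{3.1}$$

By this invariance, the Casimir of the last $m$ points equals that of the first $2N-m$. We obtain precisely the equations and boundary conditions of the $2N$-point comb block, with exchanged weights $h_2,\dots,h_{N-1},h_N=\bar h_N,\bar h_{N-1},\dots,\bar h_2$.

That block was computed by Rosenhaus, in Eqs. (2.2), (2.7) and (2.8) of [16]. The cross ratios of consecutive points in (3.1) are

$$\chi_m=\frac{w_{m-1,m}\,w_{m+1,m+2}}{w_{m-1,m+1}\,w_{m,m+2}}\quad(2\le m\le N-1,\ \ w_{N+1}\equiv w_N^\star),$$

followed by $-T=-\tan^2(\theta_{N-1,N}/2)$ and the conjugates $\bar\chi_m$. The factors in the prefactor of [16] pair into chordal distances. Dropping a constant phase, we find

$$f=T^{h_N-H_N}\prod_{i=1}^{N-1}\Big(\frac{\zeta_{i-1,i+1}}{\zeta_{i-1,i}\,\zeta_{i,i+1}}\Big)^{H_i}\sum_{n\ge0}\frac{(-T)^n}{n!\,(2h_N)_n}\,\mathcal P_n(h,\chi)\,\mathcal P_n(\bar h,\bar\chi),\tag{3.2}$$

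$$\mathcal P_n(h,\chi)=\sum_{n_2,\dots,n_{N-1}\ge0}\ \prod_{m=2}^{N}(h_{m-1}+h_m-H_m)_{n_{m-1}+n_m}\prod_{m=2}^{N-1}\frac{\chi_m^{h_m+n_m}}{n_m!\,(2h_m)_{n_m}}.$$

Here $h_1=\bar h_1=H_1$, $n_1=0$, $n_N=n$, and the index $0$ in (3.2) stands for $3$. The series converges near the OPE limit and defines the block elsewhere by continuation.

### 3.2 Three Energy Detectors

Set $H_i=3/2$, $(h,\bar h)=(\frac{\delta-j}2,\frac{\delta+j}2)$ and $\beta=(\delta'-3)/2$. Define

$$k_h^{(\beta)}(z)=z^h\,{}_2F_1(h,h-\beta;2h;z),\qquad T_i=\tan^2\frac{\theta_{i3}}2,\qquad 1-\chi=\sqrt{T_2/T_1}\,e^{i\varphi},$$

where $\varphi$ is the angle of the spherical triangle at detector 3. Euler's transformation turns (3.2) into

$$f_{h,\bar h;\delta'}=\frac1{\zeta_{12}^3}\sum_{n\ge0}\frac{(-1)^n(h+\beta)_n(\bar h+\beta)_n}{n!\,(\delta')_n}\,T_1^{\beta+n}\,k_h^{(\beta+n)}(\chi)\,k_{\bar h}^{(\beta+n)}(\bar\chi).\tag{3.3}$$

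Let $d\mu_h(t)\propto[t(1-t)]^{h-1}dt$ have unit mass on $[0,1]$. Inserting Euler's integral and summing over $n$ gives

$$f_{h,\bar h;\delta'}=\frac{T_1^\beta\chi^h\bar\chi^{\bar h}}{\zeta_{12}^3}\int\frac{d\mu_h(t)\,d\mu_{\bar h}(t')}{(1-t\chi)^{h-\beta}(1-t'\bar\chi)^{\bar h-\beta}}\,{}_2F_1\big(h+\beta,\bar h+\beta;\delta';-T_1(1-t\chi)(1-t'\bar\chi)\big).\tag{3.4}$$

The phase of $(1-t\chi)(1-t'\bar\chi)$ is at most $|\varphi|$ in modulus. The integral therefore avoids all cuts, and (3.4) holds for every nondegenerate triangle.

As $x\to0$ we have $\chi\to z$, and the block becomes $x^{\beta-3}u^{-3}k_h(z)k_{\bar h}(\bar z)$, where from now on $k_h\equiv k_h^{(\beta)}$. Adding the term with $h\leftrightarrow\bar h$ for $j>0$ gives the parity-even block of [1].

### 3.3 Removing Descendants

The $(123)$ Casimir is the Laplacian on the hyperboloid $q^2=1$. It multiplies $\prod_i(2q\cdot n_i)^{-A_i}$ by $A(A-2)-4\sum_{i<j}\zeta_{ij}A_iA_j$, where $A=\sum A_i$. On $f$ it is therefore $A(A-2)-4\mathcal D$, with

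$$\mathcal D=x\big[uA_1A_2+(A_1+vA_2)A_3\big],\tag{3.5}$$

$$A_1=3+x\partial_x-v\partial_v,\qquad A_2=3+u\partial_u+v\partial_v,\qquad A_3=3+x\partial_x-u\partial_u .$$

Solving order by order in $x$, as in [1, 2], a block equals $\sum_l\mathcal D^l/(l!\,(\delta')_l)$ acting on its leading term. By (2.5) only $\delta'=5+2k$ occurs, so $\beta=k+1$. The leading term at this $\delta'$ is $x^{k-2}u^{-3}G_k$, where

$$x^{k-2}u^{-3}G_k=\sum_{m=0}^k\frac{\mathcal D^m\big(x^{k-m-2}f_{k-m}\big)}{m!\,(2-\delta')_m}.\tag{3.6}$$

Indeed, a block of dimension $\delta'-2n$ contributes to the right-hand side a multiple of ${}_2F_1(-n,1-\delta'+n;2-\delta';1)=(1-n)_n/(2-\delta')_n$, which vanishes for $n\ge1$.

## 4 Analyticity in Transverse Spin

We now study the functions $G_k$ through their integral representation. We use the radial coordinate of [17], $z=4\rho/(1+\rho)^2$, and likewise for $\bar z$.

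### 4.1 The Squeezed Limit

Write $(\xi_1:\xi_2:\xi_3)=(r:1:\tau)$, $\alpha=1+r$ and $\gamma=r+v$. Then

$$u^3f_k=\int_0^\infty\! dr\int_0^\infty\! d\tau\,I,\qquad I=\frac{u^3r^2\tau^2}{(\alpha+\tau)^9}R_k,\qquad Q=\frac{ru+\tau\gamma}{(\alpha+\tau)^2}.\tag{4.1}$$

By Sec. 2.3, $I$ is regular at $\tau=0$ and is $O(\tau^{-3})$ at infinity. Its poles are at $\tau=-1,-r,-\alpha$ and $\tau_0=-ru/\gamma$. Hence

$$\int_0^\infty d\tau\,I=-\sum\operatorname{Res}\big[I\log(-\tau)\big]=a+b\log u,\qquad b=-\operatorname{Res}_{\tau_0}I .\tag{4.2}$$

Here $b$ is rational, and $a$ is a linear combination of $1$, $\log r$, $\log(1+r)$ and $\log(1+v/r)$ with rational coefficients.

Both functions are $O(u)$. At fixed $\tau$ this follows because $s_{12}$ occurs at most twice. For $\tau\sim u$, the four denominators in (A) give $R_k=O(u^{-4})$, so the residue at $\tau_0$ is $O(u^2)$.

Singularities in $r\neq0$ can occur where the poles meet each other, $\tau=0$ or $\tau=\infty$. The collision of $-1$ and $-r$ is harmless for $|\arg r|<\pi$, since both lie on the same branch of the logarithm. The others occur at

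$$-r\in\Big\{1,\ v,\ 1-z,\ 1-\bar z,\ \frac v{1-u},\ v-u\Big\}.\tag{4.3}$$

Near $r=0$ and $r=\infty$, the functions $a$ and $b$ have convergent expansions in powers of $r$, with at most one factor of $\log r$. The combination $a+b\log u$ is integrable for positive $u,v$, and $\log u$ is not meromorphic at $u=0$. The non-integrable terms therefore vanish identically in $a$ and in $b$ separately.

We now integrate along the ray $r=\sqrt v\,e^y$, $y\in\mathbb R$, and obtain

$$u^3f_k=\mathsf A+\mathsf B\log u .\tag{4.4}$$

The functions $\mathsf A$ and $\mathsf B$ are holomorphic as long as the ray avoids (4.3). This holds for $|\arg v|<2\pi$ and sufficiently small $u$. It also holds on

$$\Omega=\big\{|\rho|,|\bar\rho|<\sqrt2-1,\quad\operatorname{Re}u<1,\quad\operatorname{Re}(u/v)<1\big\},\tag{4.5}$$

because there $1-z$, $1-\bar z$, $\sqrt v$, $1-u$ and $1-u/v$ all have positive real part.

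By (3.6), $G_k$ has the same form and is also $O(u\log u)$. Since $k_h=z^h(1+O(z))$, there is a unique formal expansion

$$G_k=\sum_{h,\bar h\in\mathbb Z_{\ge1}}\big(c_{h,\bar h}+\tilde c_{h,\bar h}\,\partial_\delta\big)k_h(z)k_{\bar h}(\bar z),\qquad\partial_\delta=\tfrac12(\partial_h+\partial_{\bar h}).\tag{4.6}$$

The coefficients are symmetric in $h,\bar h$. They are the OPE data at $\delta'=5+2k$.

### 4.2 The Regge Limit as a BCFW Limit

The map $v=\big(\frac{1-\rho}{1+\rho}\big)^2$ identifies the surface $|\arg v|<2\pi$ with

$$\Pi=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big).$$

The Regge limit $v\to e^{\pm2\pi i}$ is $\rho\to\infty$. Let $\mathcal H_M$ be the space of functions holomorphic on $\Pi$ that are $O(|\rho|^{M+\varepsilon})$ at infinity, for every $\varepsilon>0$, in each closed sector avoiding the real axis. By Cauchy's estimate, $v\partial_v=\frac14(\rho^2-1)\partial_\rho$ raises $M$ by one. Multiplication by $v$ preserves $M$, and multiplication by $1-v$ lowers it by one.

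Since only $j\ge0$ matters, we replace $j_0$ by $\max(j_0,-1)$. We will show that

$$u^3f_k=\sum_{s\ge1}u^s\big[g_s(v)+\tilde g_s(v)\log u\big],\qquad g_s,\tilde g_s\in\mathcal H_{2s+j_0-1}.\tag{4.7}$$

Holomorphy follows from Sec. 4.1. At fixed order in $u$ the only singular points in (4.3) are $r=-1$ and $r=-v$. As $\rho\to\infty$ they pinch the ray at $y=0$, and the part of the ray with $|y|\ge y_0$ contributes $O(1)$. Since $\sqrt v=-1+2/(1+\rho)$, for small $y_0$ and $|y|<y_0$ we have

$$|\alpha|\asymp|\gamma|\asymp\epsilon\equiv|y|+|\rho|^{-1},$$

where $\asymp$ means that the ratio is bounded above and below. We treat the residues in (4.2) in two groups.

**The poles $\tau=-1$ and $\tau=-r$.** These come from terms in (A) containing $s_{234}$ or $s_{134}$. Such a term cannot also contain both $s_{123}$ and $s_{124}$. In its residue, poles in $\gamma$ come only from $s_{123}$, and poles in $\alpha$ come only from $s_{124}$. Each term is thus singular at no more than one of the two pinching points. We can move the segment $|y|<y_0$ away from that point, so the contribution is $O(1)$.

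**The poles $\tau=\tau_0$ and $\tau=-\alpha$.** Extract the coefficient of $u^s$ in $a$ and $b$ on the circle $|u|=|\alpha\gamma|/8$. Compute the residues on circles of radius $|\alpha|/16$. On these contours

$$|\tau|\asymp|\alpha+\tau|\asymp\epsilon,\qquad|u|\asymp|ru+\tau\gamma|\asymp\epsilon^2 .$$

It follows that $\sigma_{12}$, $Q$, $\xi_3$ and $1-\xi_3$ have size $1$, while $\sigma_{13}$, $\sigma_{23}$, $\xi_{1,2}$ and $1-\xi_{1,2}$ have size $1/\epsilon$. This is the BCFW limit with shift parameter $1/\epsilon$, so $R_k=O(\epsilon^{-j_0})$.

Eq. (4.1) then gives $I=O(\epsilon^{-1-j_0})$, and the coefficient of $u^s$ is $O(\epsilon^{-j_0-2s}|\log\epsilon|)$. Its integral over $y$ is $O(|\rho|^{2s+j_0-1}\log^2|\rho|)$. Since $2s+j_0-1\ge0$, this proves (4.7).

In (3.5), the derivative $v\partial_v$ appears only as $(1-v)\,v\partial_v$, or at most twice together with a factor $u$. Hence $\mathcal D$ preserves the form (4.7), which therefore also holds for $G_k$.

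Now substitute $u=z\bar z$ and $v=(1-z)(1-\bar z)$ and expand in $z$. The coefficient of $z^h$ involves $\bar z^s$ times at most $h-s$ derivatives $v\partial_v$ of $g_s$ and $\tilde g_s$. Each such term belongs to $\mathcal H_{h+j_0-1}$. Passing from powers of $z$ to $k_h(z)$ only mixes in lower $h$. The coefficient of $k_h(z)$ in (4.6) thus satisfies

$$C_h=\sum_{n\ge1}\big(c_{h,n}+\tfrac12\tilde c_{h,n}\partial_n\big)k_n(\bar z)\ \in\ \mathcal H_M+\log\bar\rho\;\mathcal H_M,\qquad M=\max(h+j_0-1,\,0).\tag{4.8}$$

### 4.3 Inversion

We invert (4.8) with an Abel transform. This is a classical device for Jacobi functions [18], and its relation to Lorentzian inversion is discussed in [19]. Dropping bars, define

$$\mathcal JC=\int_0^z\frac{C(z')\,dz'}{\sqrt{\pi z'(z-z')}}=\frac{1+\rho}{\sqrt\pi}\int_0^1dt\,\frac{1-t\rho}{1+t\rho}\,\frac{C|_{\rho\to t\rho}}{\sqrt{t(1-t)(1-t\rho^2)}},\tag{4.9}$$

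and $\mathcal T=(1-\rho)\,\mathcal J\,z^{\beta+1}\partial_z^{\beta+1}$. Apart from the factor $1-\rho$, this operator multiplies $z^p$ by $\Gamma(p+\frac12)/\Gamma(p-\beta)$. Using $z^n\,{}_2F_1(n,n+\frac12;2n;z)=(4\rho)^n/(1-\rho)$, we get

$$\mathcal Tk_n=\mathsf N(n)\,\rho^n,\qquad \mathsf N(n)=4^n\frac{\Gamma(n+\frac12)}{\Gamma(n-\beta)}.\tag{4.10}$$

The domain $\Pi$ is star-shaped, and $1-t\rho^2\notin(-\infty,0]$ on it. In each closed sector $|1-t\rho^2|\asymp1+t|\rho|^2$, so the kernel in (4.9) has total mass $O(\log|\rho|)$. The operator $z\partial_z=\frac{1+\rho}{1-\rho}\rho\partial_\rho$ preserves $\mathcal H_M$. Therefore

$$\mathcal TC_h=\Psi_0+\Psi_1\log\rho,\qquad\Psi_0,\Psi_1\in\mathcal H_{M+1}.$$

By (4.10), the Taylor coefficients of $\Psi_0$ and $\Psi_1$ are $c_{h,n}\mathsf N+\frac12\tilde c_{h,n}\mathsf N'$ and $\frac12\tilde c_{h,n}\mathsf N$.

For $n>M+1$ we can open the Cauchy contour for these coefficients and drop the arcs at infinity. They become $\psi_a^t(n)+(-1)^n\psi_a^u(n)$, where

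$$\psi_a^{t}(n)=\int_{\mathcal C}\frac{d\rho}{2\pi i}\,\frac{\Psi_a(\rho)}{\rho^{n+1}},\qquad\psi_a^{u}(n)=\int_{\mathcal C}\frac{d\rho}{2\pi i}\,\frac{\Psi_a(-\rho)}{\rho^{n+1}} .$$

The contour $\mathcal C$ comes in along $\arg\rho=-\vartheta$, follows an arc of radius $r_0<1$, and leaves along $\arg\rho=\vartheta$. These integrals are holomorphic for $\operatorname{Re}n>M+1$. Taking $\vartheta$ small and $r_0$ close to $1$ shows that they grow more slowly than any exponential in every smaller half-plane.

Finally, $\mathsf N(n)$ has no zeros for $\operatorname{Re}n>\beta$. With $n=h+j$, define

$$c^{t,u}=\frac{\psi_0^{t,u}}{\mathsf N}-\frac{\mathsf N'\psi_1^{t,u}}{\mathsf N^2},\qquad\tilde c^{\,t,u}=\frac{2\psi_1^{t,u}}{\mathsf N}.$$

We have proved our main result. **Let $W$ obey (A), (B) and (2.3). For every $\delta'$ and every twist $\delta-j=2h$,**

$$c_{h,h+j}=c^t+(-1)^{h+j}c^u,\qquad\tilde c_{h,h+j}=\tilde c^{\,t}+(-1)^{h+j}\tilde c^{\,u}$$

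**for all integers $j\geq 0$ in the half-plane**

$$\operatorname{Re}j>\max(j_0,\ \beta-h,\ -1),\tag{4.11}$$

**and the four functions are holomorphic there.** For integer $j\ge0$ this is the range $j>j_0$, $\delta+j>\delta'-3$. The functions $\psi^{t,u}_a$ are unique by Carlson's theorem, applied separately to even and odd spin.

### 4.4 OPE Data in $\mathcal N=4$ sYM

We now compute $\tilde c$ on its leading trajectory $h=3$ for all $\delta'$. By (4.2), $\log u$ comes from the pole in $s_{123}$ at soft $\omega_3$. The terms of (2.2) that contribute at the lowest order, $u^0\log u$, are

$$\frac1{s_{123}s_{34}}\sum_{i=1,2}\frac1{1-\omega_i}\Big(\frac1{s_{12}}+\frac1{2s_{i3}}\Big).$$

Set $\omega_1=t$, $\omega_2=\bar t=1-t$, $a_i=\zeta_{i3}$ and $D=ta_1+\bar ta_2$. Then $s_{34}=\omega_3(1-D)$ and $s_{123}=t\bar t\,\zeta_{12}+\omega_3D$. The $\omega_3$ integral gives

$$f\big|_{u^0\log u}=\int_0^1dt\,\frac{t\bar t}{1-D}\Big[\frac1{D^2}-\frac1{2D}\Big(\frac1{a_1}+\frac1{a_2}\Big)\Big].\tag{4.12}$$

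This limit is $\chi\to0$ at fixed $\bar\chi$. Change the remaining integration variable in (3.4) by the Möbius map $T\mapsto T/(1+T)$ and apply Pfaff's transformation. The block becomes

$$f_{3,j+3;\delta'}\to(a_1-a_2)^j\int d\mu_{j+3}(t)\,D^{-j-3}K_\beta(D),\qquad K_\beta(a)=a^\beta\,{}_2F_1(\beta,\beta+j+3;2\beta+3;a).$$

We first write (4.12) as $\sum_j(a_1-a_2)^j\int d\mu_{j+3}\,\phi_j(D)$, where only even $j$ occur. By Rodrigues' formula and orthogonality of the Jacobi polynomials $P_j^{(2,2)}$, a term $\int dt\,w(t)D^{n-3}$ contributes

$$\phi_j(a)=a^{n-j-3}\,(3-n)_j\,\frac{4(j+2)!}{(2j+4)!}\int_0^1dt\,w(t)\,P''_{L}(2t-1),\qquad L=j+2,$$

where $P_L$ is a Legendre polynomial. After expanding $1/(1-D)$, we need two identities:

$$\frac1{a_1}\int_0^1 dt\,t\bar t\,D^{n-2}=(n-2)\int_0^1 dt\Big[\frac{\bar t}n-\frac{\bar t^{\,2}}{n+1}-\frac{\bar t^{\,1-n}}{n(n+1)}\Big]D^{n-3},$$

$$\int_0^1 dt\,\bar t^{\,m}P_L''(2t-1)=\frac14\Big[L(L+1)-m+m\frac{(2-m)_L}{(m)_L}\Big].$$

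The first follows for $n<2$ by writing both sides as Laplace transforms in $a_1,a_2$. The second follows by integrating by parts. We continue the result in $n$, which is allowed because the Taylor coefficients at $a_1=a_2$ are entire in $n$. This gives

$$a^{j+3}\phi_j(a)=\frac{(j+2)!}{(2j+4)!}\sum_{n\ge1}\frac{n+2}n\big[(3-n)_j-(n+3)_j\big]a^n=\frac12\sum_\beta\tilde c\;K_\beta(a).$$

To read off $\tilde c$ we use the standard inversion

$$a^n=\sum_{m\ge0}\frac{(-1)^m(n)_m(n+j+3)_m}{m!\,(2n+m+2)_m}K_{n+m}(a).$$

The resulting sum can be extended to $n=0$, where its summand vanishes. The part containing $(n+3)_j$ is then the $\beta$-th finite difference of $(n+2)_\beta/\beta!$, which equals $1$. For all even $j\ge0$ and all $\delta'=2\beta+3$ we obtain

$$\tilde c_{3,j+3}=\frac{2(j+2)!\,(\beta-1)!\,(j+\beta+2)!}{(2j+4)!\,(2\beta+1)!}\left[\sum_{n=0}^\beta\frac{(-1)^{\beta-n}(n+2)(\beta+n+1)!\,(3-n)_j}{n!\,(\beta-n)!\,(n+j+2)!}-1\right].\tag{4.13}$$

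The factor $(3-n)_j$ vanishes for $3\le n\le j+2$. For $j>\beta-3$ the bracket therefore reduces to the analytic function

$$(-1)^\beta\Big[\beta+1-\frac{3(\beta)_3}{(j+2)_2}+\frac{2(\beta-1)_5}{(j+1)_4}\Big]-1 .\tag{4.14}$$

At $\beta=1$ this gives $\tilde c=-j(j+5)\,(j+1)!\,(j+2)!/(2j+4)!$, in agreement with [1].

We can check the next order independently. With $v=1-\bar z$, the coefficients of $x^{-2}$ and $x^{-1}$ in (4.12) start as $-\bar z^2/40$ and $-\bar z^2/30$. The operator $\mathcal D$ multiplies the first by $6x$. Eq. (3.6) then gives $\tilde c_{3,5}=2(-\frac1{30}+\frac3{100})=-\frac1{150}$ at $\delta'=7$, as does (4.13).

At $j=\beta-3$, with $\beta\ge3$ odd, the term $n=\beta$ in (4.13) is nonzero and (4.14) fails. The threshold $j>\beta-h$ in (4.11) is therefore sharp.

### 4.5 The Regge Intercept in QCD

By Sec. 2.2, Eq. (4.11) holds with $j_0=2$ in every partonic channel of $e^+e^-$ annihilation. This value is attained. When the pair $q'\bar q'$ in $q\to q'\bar q'q$ is squeezed, the leading-power trajectory $h=1$ consists of a single nonzero block with $j=2$ [1]. The analytic function fixed by $j>2$ is zero and misses it.

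At leading power only the degree of $R_0$ enters. For the crossed pair $q\bar q'$, the splitting function quoted in [1] has degree $0$, so analyticity holds for $j\ge1$. In $\mathcal N=4$ sYM the degree is negative, so it holds for $j\ge0$. These are the two ranges observed in [1].

## 5 Convergence of the Celestial Block Expansion

Fix $\delta'$ and a physical shape $\rho=e^{-\eta+i\theta}$, $\bar\rho=\rho^*$, with $\eta>0$. Let $S_\delta$ be the sum of the terms in (4.6) with $h+\bar h=\delta$. This is the ordering used in [1]. Define $\eta_*>0$ by

$$\cosh\eta_*=2+|\cos\theta| .$$

We have $u=4/(\cosh\eta+\cos\theta)^2$ and $u/v=4/(\cosh\eta-\cos\theta)^2$. Thus $\eta>\eta_*$ holds exactly when $\zeta_{12}<\min(\zeta_{13},\zeta_{23})$.

### 5.1 The Domain of Convergence

Let $\lambda_*=e^{\eta-\eta_*}$. We first show that

$$(\lambda t\rho,\lambda t'\bar\rho)\in\Omega\quad\text{for }|\lambda|\le\lambda_*\text{ and }t,t'\in[0,1],\quad\text{unless }|\lambda|=\lambda_*\text{ and }t=t'=1.\tag{5.1}$$

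The moduli are at most $e^{-\eta_*}\le2-\sqrt3$, so only the conditions on $u$ and $u/v$ need checking. They are trivial if a coordinate vanishes.

Otherwise write the point as $(\nu e^{\mu+i\theta},\nu e^{-\mu-i\theta})$, with $\mu$ real, $|\nu|=e^{-\eta'-|\mu|}$ and $\eta'\ge\eta_*$. Then $u$ and $u/v$ equal $16/Z^2$ for the two choices

$$Z=Y\pm2\cosh(\mu+i\theta),\qquad Y=\nu+1/\nu .$$

Suppose $\operatorname{Re}(16/Z^2)\ge1$. This means $|Z^2-8|\le8$, and so

$$(|Z-2|+|Z+2|)^2=2|Z|^2+8+2|Z^2-4|\le64 .$$

The triangle inequality gives

$$4\cosh(\eta'+|\mu|)=|Y-2|+|Y+2|\le8+4|\cosh(\mu+i\theta)|\le4\cosh\eta_*+4\sinh|\mu| .$$

Since $\sinh\eta_*>1$, this forces $\mu=0$ and $\eta'=\eta_*$, which proves (5.1).

Next we remove from $G_k$ all terms with $\min(h,\bar h)\le\beta$ and call the remainder $G'$. The removed terms lie on finitely many trajectories. On each of them $4^nc_{h,n}$ and $4^n\tilde c_{h,n}$ grow subexponentially, by Sec. 4.3.

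For $n>\beta$, the quadratic transformation $k_n=(4\rho)^n(1+\rho)^{-2\beta}\,{}_2F_1(\frac12-\beta,n-\beta;n+\frac12;\rho^2)$ and Euler's integral give

$$k_n=\int_0^1d\kappa_\rho(t)\,\mathsf N(n)(t\rho)^n,\qquad d\kappa_\rho=\frac{[(1-t)(1-t\rho^2)]^{\beta-\frac12}}{\Gamma(\beta+\frac12)(1+\rho)^{2\beta}}\frac{dt}{t^{\beta+1}}.\tag{5.2}$$

In particular, the removed terms contribute $O(e^{-(\eta-\varepsilon)\delta})$ to $S_\delta$, and their series converges throughout $|\rho|,|\bar\rho|<1$.

Write $G'=\mathsf A'+\mathsf B'\log(\rho\bar\rho)$. Both $\mathsf A'$ and $\mathsf B'$ are holomorphic on $\Omega$ and divisible by $(\rho\bar\rho)^{\beta+1}$. Let $S'_\delta$ denote the terms of $G'$. For small $\lambda$, Eqs. (4.10) and (5.2) give

$$F(\lambda)\equiv\sum_\delta\lambda^\delta S'_\delta=\int d\kappa_\rho(t)\,d\kappa_{\bar\rho}(t')\,\Big[\mathcal T\bar{\mathcal T}\big(G'-2\mathsf B'\log\lambda\big)\Big](\lambda t\rho,\lambda t'\bar\rho).\tag{5.3}$$

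The explicit $\log\lambda$ cancels the one coming from the argument. The transform (4.9) only rescales each coordinate by a further factor in $[0,1]$. By (5.1), $F$ is therefore holomorphic for $|\lambda|<\lambda_*$, and

$$\limsup_{\delta\to\infty}|S_\delta|^{1/\delta}\le e^{\eta_*-\eta}.\tag{5.4}$$

If $\eta>\eta_*$ we may set $\lambda=1$, and $F(1)=G'$ because (5.2) inverts $\mathcal T$. **For every $\delta'$, the expansion (4.6) converges exponentially to $G_k$ when $\zeta_{12}<\min(\zeta_{13},\zeta_{23})$.** Since $\Omega$ is open and independent of $k$, the convergence is uniform on a complex neighborhood of the shape that does not depend on $k$.

### 5.2 The Sum over $\delta'$

Choose a polydisc in $(u,v)$ inside this neighborhood. Shrinking its radius by half in $n$ equal steps, Cauchy's estimate gives

$$\big|\mathcal D^n(x^{k-2}g)\big|\le C^n(n+k)^{2n}x^{k+n-2}\sup|g|.\tag{5.5}$$

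Now apply $\sum_l\mathcal D^l/(l!\,(\delta')_l)$ to (3.6) and sum over $\delta'$. Consider the term in which $\mathcal D^{n}$, with $n=m+l$, acts on $x^{k-2}f_k$. Its coefficient is at most $(m!\,l!)^{-2}\le4^n/n!^2$ in modulus. Since $(n+k)^n/n!\le e^{n+k}$, Eqs. (2.5) and (5.5) bound this term by $C'x^{-2}(C'x)^{k+n}$.

The triple sum thus converges absolutely for small $x$, and its value is $f$. By (5.5) the descendant operator is also continuous in the supremum norm, so it can be applied term by term to $\sum_\delta S_\delta$. We conclude that

$$f=\sum_{\delta'=5,7,\dots}\ \sum_{\delta}\ \sum_{h+\bar h=\delta}\big(c_{h,\bar h;\delta'}+\tilde c_{h,\bar h;\delta'}\,\partial_\delta\big)f_{h,\bar h;\delta'}\tag{5.6}$$

converges, in the order written, for every shape with $\zeta_{12}<\min(\zeta_{13},\zeta_{23})$ and all sufficiently small $x$. At this order in the coupling, this establishes the expansion assumed in [2].

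### 5.3 Divergence in $\mathcal N=4$ sYM

Finally we show that the domain cannot be enlarged. The leading-power result of [5], as quoted in [1], is

$$G_0=\frac{u^2(u^2-1)}{2v^2}\,\mathrm{Li}_2(1-u)+\frac{u^2(u^2-v^2)}{2v}\,\mathrm{Li}_2\Big(1-\frac uv\Big)+\cdots,$$

where the coefficient of $\log u$ in the omitted terms is holomorphic for $|\rho|,|\bar\rho|<1$. The reflection formula for the dilogarithm gives

$$\mathsf B'=\frac{u^2(1+u)}{2v^2}X_1\log X_1+\frac{u^2(u+v)}2X_2\log X_2+\text{holomorphic},\qquad X_1=1-u,\quad X_2=1-\frac uv .$$

Take $\eta<\eta_*$, so that $\lambda_*<1$, and let $\lambda\uparrow\lambda_*$. At the physical point $\rho_*=\lambda_*\rho$ at least one $X_i$ vanishes, while $G'$ itself is analytic.

With $\beta=1$, Eq. (5.3) is a fourfold integral of $z^2\bar z^2\partial_z^2\partial_{\bar z}^2(G'-2\mathsf B'\log\lambda)$. By (5.1), a singularity can arise only at the corner where all four integration variables equal $1$. Let $y_1,\dots,y_4$ be the distances from this corner. The measure there is $y_1^{1/2}y_2^{-1/2}y_3^{1/2}y_4^{-1/2}$ times an analytic factor that is positive at the corner. Up to quadratic terms,

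$$X_i=2\operatorname{Re}p\,\Big(1-\frac\lambda{\lambda_*}\Big)+p(y_1+y_2)+\bar p(y_3+y_4),\qquad p=\Big(\frac{1-\rho_*}{1+\rho_*}\Big)^{\pm1},$$

with the upper sign for $X_1$. In both cases $\operatorname{Re}p>0$.

The integrand of $F''(\lambda)$ is a nonzero multiple of $X_i^{-5}\log\lambda_*$, plus $O(|X_i|^{-4})$. The remainder integrates to $O(|\log(\lambda_*-\lambda)|)$. The leading term is evaluated by the Dirichlet integral

$$\int_{\mathbb R_+^4}\frac{\prod_l y_l^{e_l-1}dy_l}{(\epsilon+\sum_l p_ly_l)^5}=\frac1{4!\,\epsilon}\prod_l\frac{\Gamma(e_l)}{p_l^{e_l}},\qquad\sum_l e_l=4 .$$

All complex factors occur in conjugate pairs, so if $X_1$ and $X_2$ vanish together their contributions have the same sign. Hence $F''(\lambda)\sim C/(\lambda_*-\lambda)$ with $C\ne0$, and (5.4) is an equality. **In $\mathcal N=4$ sYM, the leading-power expansion diverges exponentially whenever $\zeta_{12}>\min(\zeta_{13},\zeta_{23})$.** Here we exclude the cut $z\ge1$ of the blocks.

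The slice on which poor convergence was observed in [1] is $\zeta_{12}=\zeta_{23}$. It lies on the boundary between the two regions, as does the equilateral triangle.

## 6 Conclusions

We have obtained the celestial blocks for any number of detectors. For the leading-order three-point correlator, we have shown that a convergent discrete expansion exists and that its data is analytic in transverse spin at all twists and all collinear orders. The Regge limit on the celestial sphere probes a large BCFW shift of the squeezed pair, which explains the different intercepts seen in QCD and $\mathcal N=4$ sYM.

The convergence differs from that of a local OPE in a unitary CFT, which extends over the whole cut plane [20]. In the $\mathcal N=4$ example the three channels converge in three regions that meet only along their boundaries. The obstruction comes from the last two points in (4.3), where the pole in $s_{123}$ meets a propagator involving the recoiling parton. Crossing symmetry therefore cannot be imposed by equating these $\delta$-ordered sums on an open set of physical shapes.

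We have not decided convergence on the boundary, or found the largest triangle for which the sum over $\delta'$ converges. Our proof of analyticity uses the rationality of tree matrix elements and does not cover loop corrections. The next-to-leading-order result of [10] is a natural place to test whether the relation between the intercept and the BCFW degree survives.

## References

[1] H. Chen, I. Moult, J. Sandor and H. X. Zhu, *Celestial blocks and transverse spin in the three-point energy correlator*, JHEP 09 (2022) 199, arXiv:2202.04085.

[2] C.-H. Chang and D. Simmons-Duffin, *Three-point energy correlators and the celestial block expansion*, JHEP 02 (2023) 126, arXiv:2202.04090.

[3] D. M. Hofman and J. Maldacena, *Conformal collider physics: Energy and charge correlations*, arXiv:0803.1467.

[4] M. Kologlu, P. Kravchuk, D. Simmons-Duffin and A. Zhiboedov, *The light-ray OPE and conformal colliders*, arXiv:1905.01311; with C.-H. Chang, *Transverse spin in the light-ray OPE*, arXiv:2010.04726.

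[5] H. Chen, M.-X. Luo, I. Moult, T.-Z. Yang, X. Zhang and H. X. Zhu, *Three point energy correlators in the collinear limit: symmetries, dualities and analytic results*, arXiv:1912.11050.

[6] S. Caron-Huot, *Analyticity in spin in conformal theories*, arXiv:1703.00278.

[7] K. Yan and X. Zhang, *Three-point energy correlator in $\mathcal N=4$ super Yang-Mills theory*, arXiv:2203.04349.

[8] T.-Z. Yang and X. Zhang, *Analytic computation of three-point energy correlator in QCD*, arXiv:2208.01051.

[9] A. Volovich, D. Wu and K. Yan, *Energy correlators from star integrals via Mellin space*, arXiv:2604.01071.

[10] K. Yan and X. Zhang, *Three-point energy correlator at next-to-leading order in the collinear limit of $\mathcal N=4$ super Yang-Mills theory*, arXiv:2612.14269.

[11] C. Bercini, V. Gonçalves, S. Harris, R. Rodrigues, E. Silva and J. Vilas Boas, *Multi-detector event shapes from CFT correlators*, arXiv:2612.15730.

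[12] S. Catani and M. Grazzini, *Infrared factorization of tree-level QCD amplitudes at the next-to-next-to-leading order and beyond*, hep-ph/9908523.

[13] R. Britto, F. Cachazo, B. Feng and E. Witten, *Direct proof of tree-level recursion relation in Yang-Mills theory*, hep-th/0501052.

[14] N. Arkani-Hamed and J. Kaplan, *On tree amplitudes in gauge theory and gravity*, arXiv:0801.2385.

[15] J. L. Cardy, *Conformal invariance and surface critical behavior*, Nucl. Phys. B 240 (1984) 514.

[16] V. Rosenhaus, *Multipoint conformal blocks in the comb channel*, arXiv:1810.03244.

[17] M. Hogervorst and S. Rychkov, *Radial coordinates for conformal blocks*, arXiv:1303.1111.

[18] T. H. Koornwinder, *A new proof of a Paley-Wiener type theorem for the Jacobi transform*, Ark. Mat. 13 (1975) 145.

[19] P. Agarwal, R. Brower, T. Raben and C.-I Tan, *Lorentzian OPE inversion formula: A geometric perspective*, arXiv:2501.04621.

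[20] D. Pappadopulo, S. Rychkov, J. Espin and R. Rattazzi, *OPE convergence in conformal field theory*, arXiv:1208.6449.
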